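\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{stmaryrd}
\usepackage{tikz}
\usepackage[left=4cm, right=4cm, top=4cm, bottom=4cm]{geometry}

\def\cG{\mathcal{G}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\Tam{\mathrm{Tam}}
\def\Sep{\mathrm{Sep}}
\def\Tblue{T_{\mathrm{blue}}}
\def\Tred{T_{\mathrm{red}}}
\def\gammal{\gamma_{\mathrm{low}}}
\def\gammam{\gamma_{\mathrm{mid}}}
\def\gammau{\gamma_{\mathrm{up}}}
\def\one{\mathbf{1}}
\newcommand{\range}[2]{\llbracket #1,#2\rrbracket}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of the Fusy--Humbert bijection]{A short proof of the
Fusy--Humbert bijection for generalized Tamari intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fusy and Humbert have encoded separating decompositions of quadrangulations by
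non-crossing triples of lattice walks, in such a way that minimal
decompositions correspond to generalized Tamari intervals. We give a short
proof of their theorem. The horizontal distances between the three walks are
the partial sums of {\L}ukasiewicz-type codes of the blue and red trees. In
these terms, having a clockwise cycle and failing to be an interval both mean
that two white vertices are ancestors of each other, one in each tree. The proof
works from the definitions, and needs neither bracket vectors nor a reduction
to cycles of length~$4$.
\end{abstract}

\maketitle

\section{Introduction}
To every walk $\nu$ with North and East steps, Pr\'eville-Ratelle and
Viennot~\cite{PV17} attach a lattice $\Tam(\nu)$, which for $\nu=(NE)^n$ is
the Tamari lattice. The intervals of these lattices are counted by planar maps.
In the classical case, Chapoton~\cite{Ch06} found that they are equinumerous
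with simple triangulations, and Bernardi and Bonichon~\cite{BB09} explained this
by means of minimal Schnyder woods. Letting $\nu$ range over the walks ending at
$(i,j)$ gives the family $\cG_{i,j}$ of \emph{generalized Tamari intervals},
which Fang and Pr\'eville-Ratelle~\cite{FP17} put in bijection with
non-separable maps having $i+2$ vertices and $j+2$ faces.

All maps here are planar and rooted at a corner of the outer face. We write
$\cQ_{i,j}$ for the set of simple \emph{quadrangulations} (maps whose faces have
degree~$4$) with $i+2$ black and $j+2$ white vertices, in the proper coloring
where the root-vertex is black. These classically encode the non-separable maps
just mentioned. Fusy and Humbert~\cite[Theorem~1]{FH19} extended the
Bernardi--Bonichon construction to this setting. Modifying an encoding
from~\cite{FPS09}, they obtained a bijection $\Phi'$ from separating
decompositions to non-crossing triples of walks, and proved that its restriction
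to minimal decompositions is a bijection from $\cQ_{i,j}$ to $\cG_{i,j}$.

Their proof goes through three kinds of arc diagrams and a forbidden pattern. It
also draws on three earlier results: the existence and uniqueness of alternating
2-book embeddings~\cite{FFNO11,FHKO10}, the presence of a clockwise $4$-cycle in
any non-minimal decomposition~\cite{BF12}, and the description of $\Tam(\nu)$ by
bracket vectors~\cite{CPS20}.

In this article we prove the same theorem, for the same mapping, without assuming
any of these results. We work throughout with two vectors: the horizontal
distances $y$ between the lower and middle walks, and $x$ between the middle and
upper walks. They are the partial sums of codes of the blue and red trees. This
shows that $\Phi'$ is bijective, and also allows ancestry in the two trees to be
read from $y$ and $x$ (Section~\ref{sec:bij}). The main saving is in the
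specialization (Section~\ref{sec:min}). The color of the leftmost vertex of a
directed cycle, of any length, gives its orientation, so that minimality becomes
a condition on ancestry. A covering relation adds to $y$ the indicator vector of
an interval, and this leads to the same condition for the Tamari order.

Several ingredients are adapted from earlier work. Twin pairs of trees and
Lemma~\ref{lem:twin} are due to Felsner, Fusy, Noy and
Orden~\cite[Section~2]{FFNO11}; we include a brief proof, whose second half
follows theirs. Lemma~\ref{lem:code} is a variant of the {\L}ukasiewicz encoding.
The four vertices found in the proof of Lemma~\ref{lem:cycle} form the Z-pattern
of~\cite{FH19}, and Fang, Fusy and Nadeau~\cite{FFN25} also argue from the
leftmost point of a cycle when studying meandering trees.
Lemma~\ref{lem:tamari} extends to all $\nu$ the criterion and the inductive
approach used for Dyck walks in~\cite[Section~4]{BB09}.

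\section{Walks, distance vectors, and the $\nu$-Tamari lattice}\label{sec:walks}
Fix $i,j\geq 0$. A \emph{walk} goes from $(0,0)$ to $(i,j)$ by steps $N=(0,1)$
and $E=(1,0)$. For $k\in\range{1}{j}$, let $a_k(\gamma)$ be the abscissa of the
$k$th North step of a walk $\gamma$, and put $a_{j+1}(\gamma)=i$. The
\emph{distance vector} of two walks is
\[
d(\gamma,\gamma'):=\big(a_k(\gamma)-a_k(\gamma')\big)_{1\leq k\leq j},
\]
and $\gamma'$ is \emph{weakly above} $\gamma$ when this vector is non-negative.
We denote by $\cR_{i,j}$ the set of triples of walks $(\nu,\gamma,\gamma')$ with
$d(\nu,\gamma)\geq 0$ and $d(\gamma,\gamma')\geq 0$.

Let $\gamma$ be weakly above $\nu$. For a point $P=(a,k-1)$ of $\gamma$, put
$\ell(P)=a_k(\nu)-a$. Suppose that $P$ ends an East step and starts a North step,
and let $P'$ be the first later point of $\gamma$ with $\ell(P')=\ell(P)$. The
\emph{push} at this North step exchanges the East step with the portion of
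$\gamma$ between $P$ and $P'$. The elements of $\Tam(\nu)$ are the walks weakly
above $\nu$, with $\gamma\leq\gamma'$ if a (possibly empty) sequence of pushes
leads from $\gamma$ to $\gamma'$. The triples $(\nu,\gamma,\gamma')$ with
$\gamma\leq\gamma'$ in $\Tam(\nu)$ form the set $\cG_{i,j}$. Pushes move North
steps to the left, so $\cG_{i,j}\subseteq\cR_{i,j}$.

\section{The bijection with separating decompositions}

\subsection{Separating decompositions and their two trees}
Let $Q\in\cQ_{i,j}$, let $s$ be its root-vertex, and let $t$ be the other black
vertex of the outer face. A \emph{separating decomposition} of $Q$ orients the
edges and colors them blue or red, subject to two rules:
\begin{itemize}
\item The vertices $s$ and $t$ are sinks, with only blue edges at $s$ and only
red edges at $t$.
\item Around any other vertex $v$, the edges of each color are consecutive and
exactly one of them is outgoing. In clockwise order, it is the last of its color
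if $v$ is white, and the first if $v$ is black.
\end{itemize}
We call the second one the \emph{local rule}. Let $\Sep_{i,j}$ be the set of
elements of $\cQ_{i,j}$ equipped with a separating decomposition. Those without a
clockwise directed cycle are called \emph{minimal}.

As in~\cite{FH19}, the statement of the theorem rests on two classical facts. They
are the only results that we quote without proof.
\begin{itemize}
\item[(F1)] The blue edges form a spanning tree $\Tblue$ of $Q\backslash t$
directed toward $s$, and the red edges a spanning tree $\Tred$ of $Q\backslash s$
directed toward $t$ (see~\cite{FOP95} or~\cite[Section~2]{FFNO11}).
\item[(F2)] Every $Q\in\cQ_{i,j}$ carries exactly one minimal separating
decomposition~\cite{FO01,Fe04}.
\end{itemize}
We root the two trees at the outer corners of $s$ and $t$. The \emph{tour} of a
rooted plane tree is the clockwise walk around it from its root-corner.

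\subsection{The mapping $\Phi'$ and the statement}
Let $S\in\Sep_{i,j}$, and number its white vertices $v_0,\ldots,v_{j+1}$ in the
order in which the tour of $\Tblue$ discovers them. For $r\in\range{0}{j}$, let
$\alpha_r$ be the blue indegree of $v_r$, and $\beta_r$ the red indegree of
$v_{r+1}$. Put
\[
\gammal=E^{\alpha_0}NE^{\alpha_1}\cdots NE^{\alpha_j},\qquad
\gammau=E^{\beta_0}NE^{\beta_1}\cdots NE^{\beta_j}.
\]
Next, whenever the tour steps from a black vertex to a white one, record $N$ if
it moves away from the root and $E$ otherwise. The resulting word begins and ends
with $N$ (as will be seen below). Deleting these two letters leaves a word
\[
\gammam=E^{\mu_0}NE^{\mu_1}\cdots NE^{\mu_j}.
\]
We set $\Phi'(S)=(\gammal,\gammam,\gammau)$; Figure~\ref{fig:cube} gives an
example.

\begin{theo}[Fusy and Humbert~\cite{FH19}]\label{theo:main}
Let $i,j\geq 0$. Then $\Phi'$ maps $\Sep_{i,j}$ bijectively onto $\cR_{i,j}$, and
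$\Phi'(S)$ belongs to $\cG_{i,j}$ exactly when $S$ is minimal. Consequently
$\Phi'$ induces a bijection from $\cQ_{i,j}$ to $\cG_{i,j}$.
\end{theo}

The last assertion follows from the first two and (F2). We prove these two in
turn.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[>=stealth,xscale=1.35,yscale=0.95,
 wv/.style={circle,draw,fill=white,inner sep=1.8pt},
 bv/.style={circle,draw,fill=black,inner sep=1.8pt}]
\draw[dotted] (-0.8,0)--(5.8,0);
\node[wv,label=above left:$v_0$]  (v0) at (0,0) {};
\node[bv]                         (b1) at (1,0) {};
\node[wv,label=below left:$v_1$]  (v1) at (2,0) {};
\node[wv,label=above right:$v_2$] (v2) at (3,0) {};
\node[bv]                         (b2) at (4,0) {};
\node[wv,label=below right:$v_3$] (v3) at (5,0) {};
\node[bv,label=below:$s$]         (s)  at (2,-1.8) {};
\node[bv,label=above:$t$]         (t)  at (3,1.8) {};
\draw[blue,->] (v0) to[out=-90,in=180] (s);
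\draw[blue,->] (v1) -- (s);
\draw[blue,->] (v3) to[out=-90,in=0] (s);
\draw[blue,->] (b1) to[out=-120,in=-60] (v0);
\draw[blue,->,very thick] (b2) to[out=-100,in=-65] (v1);
\draw[blue,->,very thick] (v2) to[out=-55,in=-135] (b2);
\draw[red,->] (v3) to[out=90,in=0] (t);
\draw[red,->] (v2) -- (t);
\draw[red,->] (v0) to[out=90,in=180] (t);
\draw[red,->] (b2) to[out=60,in=120] (v3);
\draw[red,->,very thick] (b1) to[out=80,in=115] (v2);
\draw[red,->,very thick] (v1) to[out=125,in=45] (b1);
\end{tikzpicture}
\end{center}
\caption{A separating decomposition (blue below, red above) with image
$(ENEN,ENNE,NENE)$ and distance vectors $y=(0,1)$, $x=(1,0)$. The vertex $v_2$ is
a blue descendant of $v_1$, and $v_1$ is a red descendant of $v_2$. The bold
cycle is clockwise.}
\label{fig:cube}
\end{figure}

\subsection{Proof of Theorem~\ref{theo:main}}

\subsubsection{Proof that $\Phi'$ is bijective}\label{sec:bij}
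By a \emph{tree} we mean a rooted plane tree, properly colored in black and white,
with a black root. A vertex is not counted among its own descendants. The
\emph{special corner} of a non-root vertex is its first corner along the tour if
the vertex is white, and its last corner if it is black. The \emph{list} $L(T)$
of a tree $T$ consists of the non-root vertices, in the order in which the tour
meets their special corners. By definition:
\begin{itemize}
\item[(L)] A non-root vertex $v$ and its descendants form a factor of $L(T)$,
which starts with $v$ if $v$ is white and ends with $v$ if $v$ is black. In
particular, for an edge not incident to the root, the white end is listed before
the black end.
\end{itemize}
Two trees form a \emph{twin pair} if each list has $i$ black and $j+2$ white
vertices, and the two sequences of colors are mirror images of each other.

\begin{lemma}\label{lem:twin}
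The mapping $S\mapsto(\Tblue,\Tred)$ is a bijection from $\Sep_{i,j}$ to twin
pairs, and $L(\Tred)$ is the mirror of $L(\Tblue)$. Moreover $S$ can be drawn with
the vertices of $L(\Tblue)$ from left to right on a horizontal line, the blue
edges below the line and the red edges above it.
\end{lemma}

\begin{proof}
The local rule at $v$ is equivalent to the following condition:
\begin{itemize}
\item[($*$)] the edges of either tree at $v$ all lie in the special corner of $v$
in the other tree.
\end{itemize}
Given $S$, split each $v\notin\{s,t\}$ into a vertex carrying its blue edges and a
vertex carrying its red edges, joined by a \emph{link}. Add a link from $s$ to $t$
across the outer face. Contracting both trees leaves a planar map with two
vertices, around which the links appear in opposite cyclic orders. These are the
orders in which the two tours meet the links. Starting from the link $\{s,t\}$, we
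see that $L(\Tred)$ is the mirror of $L(\Tblue)$. So the trees form a twin pair.
This pair determines $S$: the lists tell which vertices to identify, and ($*$)
gives the cyclic order of the edges at each of them.

Conversely, take a twin pair, and call its trees blue and red, with roots $s$
and~$t$. Surround the blue tree by a closed curve that follows the tour and
touches the tree only at the special corners. Straighten this curve into a
horizontal line, sending to infinity a point next to the root-corner, so that the
tree lies below the line with its list reading from left to right. Do the same for
the red tree, give it a half-turn, and identify the two rows of vertices. The
result is a connected bipartite plane graph, with both root-corners in the outer
face. It is simple because, by~(L),
\begin{itemize}
\item[(A)] an edge joining two vertices of the line has its white end on the left
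if it is blue, and on the right if it is red.
\end{itemize}
Hence all faces have degree at least $4$. There are $i+j+4$ vertices and
$2(i+j+2)$ edges, thus $i+j+2$ faces by Euler's formula, so all degrees
equal~$4$. Direct both trees toward their roots. As ($*$) holds by construction,
we get an element of $\Sep_{i,j}$ with the given trees, drawn as required.
\end{proof}

The \emph{code} $c(T)$ of a tree is obtained from $L(T)$ by replacing each white
vertex by its number of children, and each black vertex by $-1$. An
\emph{excursion} is a finite, possibly empty, sequence of integers $\geq -1$ with
non-negative partial sums and total sum $0$. It is \emph{primitive} if it is
non-empty and no non-empty proper prefix has sum $0$.

\begin{lemma}\label{lem:code}
The mapping $c$ is a bijection from trees to excursions. The factor of $c(T)$
given by a white vertex and its descendants is a primitive excursion.
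\end{lemma}

\begin{proof}
If the children of a white vertex carry the subtrees $T_1,\ldots,T_k$, then its
factor is
\begin{equation}\label{eq:prim}
k,\ e_1,\ -1,\ e_2,\ -1,\ \ldots,\ e_k,\ -1,
\end{equation}
with $e_m=c(T_m)$. The code of $T$ concatenates the factors of the children of the
root. Excursions have the same recursive description. Indeed, an excursion is in a
unique way a concatenation of primitive ones. The primitive ones are the
sequences~\eqref{eq:prim} where $k\geq0$ and the $e_m$ are excursions, and this
expression is unique, since the displayed entries $-1$ are the first passages of
the partial sums down to $k-1,\ldots,0$. Both claims follow by induction.
\end{proof}

Let $S\in\Sep_{i,j}$. A step of the tour from black to white either reaches the
first corner of a white child, or leaves the last corner of a black child. The
word recorded in the definition of $\gammam$ is therefore the color sequence of
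$L(\Tblue)$, with $N$ for white and $E$ for black. A non-empty list starts with a
white vertex, so in a twin pair both lists also end with a white vertex, which is
a leaf by~(L). Hence, with exponents denoting repetition,
\begin{equation}\label{eq:codes}
\begin{aligned}
c(\Tblue)&=\alpha_0,\,(-1)^{\mu_0},\,\alpha_1,\,(-1)^{\mu_1},\,\ldots,\,
\alpha_j,\,(-1)^{\mu_j},\,0,\\
c(\Tred)&=\beta_j,\,(-1)^{\mu_j},\,\ldots,\,\beta_1,\,(-1)^{\mu_1},\,
\beta_0,\,(-1)^{\mu_0},\,0.
\end{aligned}
\end{equation}
By the two lemmas, $S\mapsto(\alpha,\mu,\beta)$ is a bijection from $\Sep_{i,j}$
to the triples of vectors in $\mathbb{N}^{j+1}$, each of sum $i$, for which both
sequences in~\eqref{eq:codes} have non-negative partial sums. Since black entries
are negative, it is enough to test the sums that stop just before the entry of
$v_k$, for $k\in\range{1}{j}$. These are respectively
\[
y_k=\sum_{r<k}(\alpha_r-\mu_r),\qquad
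x_k=\sum_{r\geq k}(\beta_r-\mu_r)=\sum_{r<k}(\mu_r-\beta_r).
\]
Thus $y=d(\gammal,\gammam)$ and $x=d(\gammam,\gammau)$. The conditions $y\geq0$,
$x\geq 0$ define $\cR_{i,j}$, so $\Phi'$ is a bijection from $\Sep_{i,j}$ to
$\cR_{i,j}$.

\subsubsection{Proof that minimal decompositions correspond to intervals}
\label{sec:min}
We keep the notation $S,y,x$. By Lemma~\ref{lem:code}, the factor of a white vertex
ends as soon as the partial sum is back to the value it had before that vertex.
It is again enough to test this just before the white entries, so for
$1\leq p<q\leq j$ we have
\begin{equation}\label{eq:anc}
\begin{aligned}
v_q\text{ is a blue descendant of }v_p&\iff y_k>y_p\ \text{ for all }p<k\leq q,\\
v_p\text{ is a red descendant of }v_q&\iff x_k>x_q\ \text{ for all }p\leq k<q.
\end{aligned}
\end{equation}
We call $(p,q)$ a \emph{conflict} if both properties hold.

\begin{lemma}\label{lem:cycle}
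The decomposition $S$ has a clockwise cycle if and only if it has a conflict.
\end{lemma}

\begin{proof}
We use the drawing of Lemma~\ref{lem:twin}, and write $<$ for the left-to-right
order. A directed cycle $C$ avoids the sinks $s,t$, so its vertices are on the
line. The half-line to the left of its leftmost vertex lies outside $C$. Turn
clockwise around that vertex, starting from the half-line: $C$ is clockwise
exactly when the first of its two edges that we meet is the outgoing one. Both
edges lead to the right, so they have the same color by~(A). The local rule then
shows that \emph{$C$ is clockwise if and only if its leftmost vertex is black}.

Let $C$ be clockwise, with leftmost vertex $b$. By~(A), $C$ leaves $b$ by a red
edge $b\to w$. By~(L), the red descendants of the white vertex $w$ form an
interval $D$ ending just before $w$. As $b\in D$ and $w\notin D$, some edge
$u\to v$ of $C$ has $u\notin D$ and $v\in D$. This edge is blue, since a red child
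of $v$ would be in $D$. From $u\geq b$ and $u\notin D$ we get $u\geq w>v$. So $v$
is white and $u$ is black by~(A), and $b<v<w<u$. Now $w$ lies between $v$ and its
blue child $u$, hence is a blue descendant of $v$ by~(L). Since $v\in D$, the
indices of $v$ and $w$ form a conflict.

Conversely, given a conflict $(p,q)$, follow the red path from $v_p$ to $v_q$ and
then the blue path back to $v_p$. Let $b$ be the leftmost vertex of this closed
directed walk. The first edge goes to the left by~(A), whereas the blue path stays
weakly to the right of $v_p$ by~(L). So $b$ is not on the blue path, and the walk
leaves $b$ by a red edge going to the right. Hence $b$ is black. The closed walk
contains a directed cycle through $b$, and this cycle is clockwise.
\end{proof}

We turn to the Tamari order. For any $y\in\mathbb{N}^j$ and $p\in\range{1}{j}$,
consider the integer interval
\[
I_y(p):=\{q\in\range{p}{j}\ :\ y_k>y_p\text{ for all }p<k\leq q\}.
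\]
A vector $x\in\mathbb{N}^j$ is called \emph{$y$-monotone} if $x_p\leq x_q$
whenever $q\in I_y(p)$. For instance the indicator vector $\one_{I_y(r)}$ is
$y$-monotone, because $p\in I_y(r)$ implies $I_y(p)\subseteq I_y(r)$.

\begin{lemma}\label{lem:tamari}
Let $(\nu,\gamma,\gamma')\in\cR_{i,j}$, with $y=d(\nu,\gamma)$ and
$x=d(\gamma,\gamma')$. Then $\gamma\leq\gamma'$ in $\Tam(\nu)$ if and only if $x$
is $y$-monotone.
\end{lemma}

\begin{proof}
We first check that \emph{a push at the $r$th North step of $\gamma$ adds
$\one_{I_y(r)}$ to~$y$}. Along $\gamma$, the function $\ell$ drops by $1$ at East
steps and does not decrease at North steps. Its last value at ordinate $k-1$ is
$y_k$ (with $y_{j+1}=0$). So $\ell(P)=y_r$, and $P'$ has ordinate $k-1$ for the
least $k>r$ with $y_k\leq y_r$. The push shifts by one unit the North steps with
index in $\range{r}{k-1}=I_y(r)$, as claimed.

For the direct implication we use induction on the number of pushes, starting
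from $x=0$. Assume that $x$ is $y$-monotone, and let $y'=y+x=d(\nu,\gamma')$. Then
$I_y(p)\subseteq I_{y'}(p)$ for all $p$, so every $y'$-monotone vector is
$y$-monotone. A further push on $\gamma'$ adds to $x$ such a vector, namely some
$\one_{I_{y'}(r)}$. Hence $x$ stays $y$-monotone.

For the converse we use induction on the sum of the entries of $x$. If $x=0$ then
$\gamma=\gamma'$. Otherwise let $r$ be the least index with $x_r>0$. With the
convention $a_0=0$, we have
\[
a_r(\gamma)>a_r(\gamma')\geq a_{r-1}(\gamma')=a_{r-1}(\gamma),
\]
so an East step precedes the $r$th North step of $\gamma$. Pushing there replaces
$y,x$ by $\tilde y=y+\one_J$ and $\tilde x=x-\one_J$, where $J=I_y(r)$. We have
$\tilde x\geq 0$, since $x_q\geq x_r\geq1$ for $q\in J$. It remains to see that
$\tilde x$ is $\tilde y$-monotone. Let $q\in I_{\tilde y}(p)$. If $p<r$, then
$\tilde x_p=0\leq\tilde x_q$. If $p\geq r$, then $\one_J$ is non-increasing on
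$\range{p}{j}$. This gives $q\in I_y(p)$, and then
$\tilde x_q-\tilde x_p\geq x_q-x_p\geq 0$.
\end{proof}

Finally, let us compare the two criteria. By~\eqref{eq:anc}, a conflict $(p,q)$
has $q\in I_y(p)$ and $x_p>x_q$, so it prevents $x$ from being $y$-monotone.
Conversely, suppose that $x_q<x_p$ for some $q\in I_y(p)$, and take the least such
$q$ for this $p$. Then $x_k\geq x_p>x_q$ for $p\leq k<q$, so $(p,q)$ is a
conflict. Lemmas~\ref{lem:cycle} and~\ref{lem:tamari} now give
\[
S\text{ minimal}\iff\text{no conflict}\iff x\text{ is $y$-monotone}
\iff\Phi'(S)\in\cG_{i,j},
\]
which completes the proof of Theorem~\ref{theo:main}.\qed

\begin{remark}
A half-turn of a triple of walks exchanges $x$ and $y$ and reverses the indices,
so it exchanges the two conditions in~\eqref{eq:anc}. This recovers the invariance
of $\cG_{i,j}$ under the half-turn~\cite[Corollary~1]{FH19}.
\end{remark}

\begin{remark}
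The absence of conflicts says that two forest orders on $\range{1}{j}$ never
compare a pair in opposite ways. This is analogous to the compatibility of the two
forests in the interval-posets of Ch\^atel and Pons~\cite{CP15}. For
$\nu=(NE^m)^n$, another comparability test in terms of plane trees has recently
been given by Burcroff, Lee and Mou~\cite{BLM26}.
\end{remark}

\end{document}
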